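\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,mathtools}

\def\Z{\mathbb{Z}}
\def\calA{\mathcal{A}}
\def\CardA{\mathfrak{a}}
\def\SL{S_{\mathrm{L}}}
\def\SR{S_{\mathrm{R}}}
\def\OmConst{\Omega_{\mathrm{const}}}
\def\OmVar{\Omega_{\mathrm{var}}}
\newcommand{\glue}[3]{\langle #1\,|\,#2\rangle_{#3}}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title[Entropy of 1D Greenberg-Hastings cellular automata]{A short proof of the entropy theorem for 1D Greenberg-Hastings cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
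\thanks{2020 \textit{Mathematics Subject Classification}: 37B15; 37B20; 37B40}

\begin{document}

\begin{abstract}
Kesseb\"ohmer, Rademacher and Ulbrich determined the topological entropy of the one-dimensional Greenberg-Hastings automaton with $e\ge1$ excited and $r\ge1$ refractory states by classifying its non-wandering points. We prove their theorem without this classification. The upper bound follows from counting the histories of two cells, and the lower bound from writing colliding pulse trains as the maximum of two travelling waves. The same count shows that the stationary dislocations have strictly smaller entropy, which we determine up to a factor of two. We also give a short independent proof of the classification.
\end{abstract}

\maketitle

\section{Introduction}
The Greenberg-Hastings model \cite{GHH78} describes an excitable medium as a row of cells with states in
\[
\calA\coloneqq\{0,1,\ldots,e+r\}=\Z/\CardA\Z,\qquad \CardA\coloneqq e+r+1,
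\]
where $e,r\ge1$ are integers. The states in $E\coloneqq\{1,\ldots,e\}$ are \emph{excited}, those in $R\coloneqq\{e+1,\ldots,e+r\}$ are \emph{refractory}, and $0$ is the \emph{rest state}. Configurations $x\in X\coloneqq\calA^\Z$ evolve by
\begin{equation}\label{eq:rule}
(Tx)_i\coloneqq\begin{cases}0&\text{if }x_i=0\text{ and }x_{i-1},x_{i+1}\notin E,\\ x_i+1 \bmod\CardA&\text{otherwise.}\end{cases}
\end{equation}
In the first case we say that cell $i$ \emph{waits}. The block $(1,2,\ldots,e+r)$ travels through resting cells as a pulse, its mirror image travels the other way, and two pulses that meet annihilate.

The topological entropy of this automaton is
\begin{equation}\label{eq:main}
h(X,T)=2\ln\rho,\qquad\text{where }\rho^{e+r+1}-\rho^{e+r}-1=0,\quad\rho>1.
\end{equation}
This is due to Durrett and Steif \cite{DS91} for $e=r=1$, and to Kesseb\"ohmer, Rademacher and Ulbrich \cite{KRU} in general. The latter authors split the non-wandering set $\Omega$ into a set $Z$ of colliding pulse trains and two sets $\OmConst$, $\OmVar$ of stationary dislocations, by an analysis of communicating classes and of forbidden blocks in the eventual image. They compute the entropy of $Z$ through a particle factor and an estimate on its fibres, and bound that of $\OmVar$ through a conjugacy and a block determinant. Formula \eqref{eq:main} then follows by comparing the three parts.

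Our starting point is that the upper bound in \eqref{eq:main} needs no information about $\Omega$. Whatever its neighbours do, a cell runs through the cycle $0,1,\ldots,e+r$ and can pause only at $0$, so it has $O(\rho^n)$ histories of length $n$. A space-time window is determined by its first row and the histories of its two outermost cells. Hence $h(X,T)\le2\ln\rho$. For the lower bound we write down orbits in $Z$ by a closed formula, from which these two histories can be read off. On $\OmVar$ pauses have bounded length, so the same count gives a strictly smaller value. This proves the whole of \cite[Theorem~4.2]{KRU}, with an additional explicit lower bound for $\OmVar$. No result of \cite{DS91,KRU} is assumed.

Several ingredients have earlier sources. That a window is determined by its boundary is a standard fact about cellular automata, cf.\ \cite[Lemma~1]{BT}. Confining the collisions by means of blocks with equal numbers of pulses is the idea of \cite{DS91}, also followed in \cite{KRU}. Integer heights evolving by a local extremum rule were used by Belitsky and Ferrari \cite{BF95} for ballistic annihilation, and by Gravner, Lyu and Sivakoff \cite{GLS} for the three-state Greenberg-Hastings model. From \cite{KRU} we take the step sizes and their classes $C_0$ and $C_\pi$; Lemma~\ref{l:steps} is a version of their transition rules, and the blocks in Lemma~\ref{l:global}(c) are among their forbidden blocks.

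Section~\ref{s:prelim} fixes notation and proves the upper bound. Section~\ref{s:Z} completes the proof of \eqref{eq:main} and constructs the dislocations. In Section~\ref{s:omega} we state the two theorems of \cite{KRU} in full and finish their proofs. Section~\ref{s:outlook} comments on the method.

\section{Preliminaries and notation}\label{s:prelim}

\subsection{Topological setting}
We give $X$ the metric $d(x,y)=2^{-\min\{|i|:\,x_i\ne y_i\}}$ and write $x^t\coloneqq T^tx$. The sequences $(x_i^t)_{t\ge0}$, $i\in\Z$, are the \emph{columns} of $x$. For $M\subset X$ let $\Gamma_{m,n}(M)$ be the number of distinct \emph{windows} $(x_i^t)_{|i|\le m,\,0\le t<n}$ with $x\in M$, and put
\[
h(M)\coloneqq\sup_m\limsup_{n\to\infty}\frac1n\ln\Gamma_{m,n}(M),\qquad h(\emptyset)\coloneqq0.
\]
Two points have distinct windows exactly when their orbits are at distance at least $2^{-m}$ at some time $t<n$. Thus $h(M)$ is the topological entropy $h(M,T|_M)$ defined by separated sets, as in \cite{KRU}. It is monotone in $M$, and $M$ need not be closed or invariant.

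A point $x$ belongs to the \emph{non-wandering set} $\Omega$ if for every finite interval $I\subset\Z$ there are $y\in X$ and $N\ge1$ such that both $y$ and $T^Ny$ agree with $x$ on $I$. We use the elementary facts that $\Omega$ is closed, contains all periodic points and satisfies $T(\Omega)\subset\Omega$, cf.\ \cite[Chapter~5]{Walters}.

\subsection{Symbolic dynamics}
States are added modulo $\CardA$. For $a,b\in\calA$ write
\[
a\to b\quad\text{if}\quad b=a+1\ \text{ or }\ a=b=0.
\]
A \emph{path} is a finite or infinite sequence of states with $u_t\to u_{t+1}$ throughout; it \emph{waits} whenever it takes the step $0\to0$. Let $\Sigma$ be the set of paths $(u_t)_{t\ge0}$, and $\Sigma'$ the set of those with at most $r-e$ consecutive zeros (empty if $r\le e$). Both are invariant under the shift $(\sigma u)_t\coloneqq u_{t+1}$. For $S\subset\Sigma$ let $\gamma_n(S)$ be the number of blocks $(u_0,\ldots,u_{n-1})$ with $u\in S$. The symbol $\asymp$ means that the ratio of the two sides stays between positive constants.

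\begin{lemma}\label{l:count}~
\begin{itemize}
\item[(i)] Let $c_n$ be the number of paths of $n$ steps from $0$ to $0$. Then $c_n\asymp\gamma_n(\Sigma)\asymp\rho^n$.
\item[(ii)] Let $r>e+1$ and define $\eta>0$ by $\sum_{\ell=\CardA}^{2r}\eta^{-\ell}=1$. Then $\gamma_n(\Sigma')\asymp\eta^n$ and $1<\eta<\rho$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The positive numbers $c_n$ satisfy $c_n=c_{n-1}+c_{n-\CardA}$ for $n\ge\CardA$. So does $\rho^n$, whence $c_n\asymp\rho^n$ by induction. Every state can be reached from $0$, and can reach $0$, in exactly $\CardA$ steps. Thus $c_{n-1}\le\gamma_n(\Sigma)\le c_{n-1+2\CardA}$.

(ii) The elements of $\Sigma'$ that start with $1$ are the concatenations of blocks $(1,\ldots,e+r,0,\ldots,0)$ of lengths $\CardA,\ldots,2r$. The number $b_n\ge1$ of their initial $n$-blocks satisfies $b_n=\sum_{\ell=\CardA}^{2r}b_{n-\ell}$ for $n>2r$, so $b_n\asymp\eta^n$. Every element of $\Sigma'$ is a shift of such a concatenation by fewer than $2r$ places, so $b_n\le\gamma_n(\Sigma')\le2r\,b_{n+2r}$. Finally, $\eta>1$ because the defining sum has at least two terms, and $\eta<\rho$ because $\sum_{\ell=\CardA}^\infty\rho^{-\ell}=(\rho^{\CardA}-\rho^{\CardA-1})^{-1}=1$.
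\end{proof}

\begin{lemma}\label{l:columns}
If all columns of all points of $M$ lie in $S\subset\Sigma$, then
\[
\Gamma_{m,n}(M)\le\CardA^{2m+1}\gamma_n(S)^2.
\]
In particular, $h(X)\le2\ln\rho$.
\end{lemma}
\begin{proof}
Given the row $t=0$ and the columns $i=\pm m$ of a window, rule \eqref{eq:rule} determines the other entries row by row. By the same rule every column of every point lies in $\Sigma$, so the last claim follows from Lemma~\ref{l:count}(i).
\end{proof}

\section{The pulse collision subsystem}\label{s:Z}
Read in space instead of time, a path is a train of pulses. Let $\SL$ be the set of $x\in X$ with $x_i\to x_{i+1}$ for all $i$, and $\SR$ the set of those with $x_{i+1}\to x_i$ for all $i$. For $u,v\in\Sigma$ and $p\in\Z$ we form two opposing trains,
\[
\glue uvp\coloneqq(\ldots,u_2,u_1,u_0,v_0,v_1,v_2,\ldots),\qquad u_0\text{ at position }p.
\]
The \emph{step sizes} of $x$ are $s_i(x)\coloneqq x_{i+1}-x_i\in\calA$. We single out the disjoint sets
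\[
C_0\coloneqq\{-1,0,1\},\qquad C_\pi\coloneqq\{e+1,\ldots,r\},
\]
where $C_\pi=\emptyset$ if $r\le e$. Note that $-C_\pi=C_\pi\subset R$ and $\calA\setminus C_\pi=(-E)\cup\{0\}\cup E$.

\begin{definition}
The \emph{pulse collision subsystem} $Z$ consists of $\SL$, $\SR$ and all $\glue uvp$ with $v_0-u_0\in C_0$.
\end{definition}

Thus $x=\glue uvp$ lies in $Z$ if and only if all its step sizes lie in $C_0$. For $x\notin\SL\cup\SR$, \cite[Definition~3.2]{KRU} asks instead that $s_p(x)\in\{0,1\}$ for the largest possible $p$. This is the same condition, since $s_p(x)\ne-1$ for that $p$.

A \emph{lift} is a function $f\colon\Z\to\Z$ with $f(t+1)-f(t)\in\{0,1\}$ for all $t$, where the value $0$ is allowed only if $\CardA$ divides $f(t)$. Reduced modulo $\CardA$, the lifts give exactly the bi-infinite paths. The next lemma describes all collisions of two trains at once.

\begin{lemma}\label{l:max}
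Let $f,g$ be lifts and put
\[
H_i^t\coloneqq\max\{f(t-i),\,g(t+i)\}.
\]
Then the configurations $x^t\coloneqq(H^t_i\bmod\CardA)_{i\in\Z}$ lie in $Z$ and satisfy $Tx^t=x^{t+1}$.
\end{lemma}
\begin{proof}
We have $|H_{i+1}^t-H_i^t|\le1$ and $H_i^{t+1}-H_i^t\in\{0,1\}$. As $f$ and $g$ are non-decreasing, the set of $i$ with $f(t-i)\ge g(t+i)$ is empty, all of $\Z$, or a half-line $(-\infty,p]$. Hence $x^t\in Z$. Monotonicity also gives
\begin{equation}\label{eq:max}
H_i^{t+1}=\max\{H^t_{i-1},H^t_{i+1}\}.
\end{equation}
If $x_i^t\ne0$, a lift attaining the maximum $H_i^t$ increases in its next step, so $H_i^{t+1}=H_i^t+1$. If $x_i^t=0$, a neighbour $j$ is in state $e+r$, $0$ or $1$, and it is excited exactly when $H_j^t=H_i^t+1$. By \eqref{eq:max}, such a neighbour exists if and only if $H_i^{t+1}=H_i^t+1$. This is rule \eqref{eq:rule}.
\end{proof}

\subsection{Topological entropy on $Z$ and on $X$}

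\begin{prop}\label{p:entropy}
For all $e,r\ge1$ we have $h(X)=h(Z)=2\ln\rho$.
\end{prop}
\begin{proof}
By Lemma~\ref{l:columns} it suffices to show $h(Z)\ge2\ln\rho$. Call the number of non-waiting steps of a finite path its \emph{rise}. Fix $m\ge1$. Among the paths of $m$ steps from $0$ to $0$ there is a family $W$ with a common rise $k$ and $\#W\ge c_m/(m+1)$. Take any two bi-infinite concatenations of paths from $W$, and lift them to $f,g$ with
\[
f(jm)=g(jm)=jk\qquad(j\in\Z).
\]
Every interval $[t-m,t+m]$ contains some $jm$, so $f(t+m)\ge jk\ge g(t-m)$, and likewise $g(t+m)\ge f(t-m)$. In Lemma~\ref{l:max} we therefore have
\[
H_{-m}^t=f(t+m),\qquad H_m^t=g(t+m)\qquad\text{for all }t.
\]
So the columns $-m$ and $m$ of a point of $Z$ can be prescribed independently as concatenations of paths from $W$. Thus $\Gamma_{m,jm}(Z)\ge(\#W)^{2j}$ for all $j\ge1$, and
\[
h(Z)\ge\frac2m\ln\frac{c_m}{m+1}.
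\]
By Lemma~\ref{l:count}(i), the right-hand side tends to $2\ln\rho$ as $m\to\infty$.
\end{proof}

\subsection{Recurrence of pulse trains}
Away from collisions, pulse trains are simply shifted:
\begin{equation}\label{eq:shift}
\text{if $a\to b\to c$, a cell in state $b$ with neighbours $a$ and $c$ passes to state $c$.}
\end{equation}
Indeed, this is clear for $b\ne0$, and $b=0$ forces $a\notin E$ and $c\in\{0,1\}$. The following proposition is needed only for the description of $\Omega$.

\begin{prop}\label{p:Z}
$T(Z)\subset Z\subset\Omega$.
\end{prop}
\begin{proof}
Let $x=\glue uvp\in Z$. Continue $u$ and $v$ into the past without waiting, and choose lifts with $f(t-p)\equiv u_t$ and $g(t+p+1)\equiv v_t$. Since $v_0-u_0\in C_0$, we can arrange that $|f(-p)-g(p+1)|\le1$. Then $g(p)\le f(-p)$ and $f(-p-1)\le g(p+1)$, so $x$ is the configuration $x^0$ of Lemma~\ref{l:max}. Hence $Tx\in Z$.

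The restriction of $x$ to $[-m,m]$, $m\ge1$, depends only on the restrictions of $f$ and $g$ to $[-m,m]$. Extend the corresponding two finite paths to paths from $0$ to $0$. Append full cycles until they have the same rise $K\in\CardA\Z$, and then waiting steps until they have the same number $N$ of steps. Periodic repetition yields lifts that agree with $f,g$ on $[-m,m]$ and increase by $K$ over any $N$ steps. By Lemma~\ref{l:max} they define a periodic point that agrees with $x$ on $[-m,m]$. Hence $x\in\Omega$.

On $\SL$ and $\SR$ the map $T$ is a shift by \eqref{eq:shift}. Their elements are limits of points $\glue uup\in Z$ with $|p|\to\infty$, so they lie in $\Omega$ as well.
\end{proof}

\subsection{Stationary dislocations}
There are two more families of non-wandering points:
\begin{align*}
P&\coloneqq\{x\in X:\text{every cell $i$ has a neighbour $j$ with }x_j-x_i\in E\},\\
D&\coloneqq\{\glue uvp:\ p\in\Z,\ u,v\in\Sigma,\ v_t-u_t\in C_\pi\text{ for all }t\ge0\}.
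\end{align*}
On $P$ no cell waits, so $T$ adds $1$ to every coordinate. Hence $T(P)\subset P$, all step sizes are constant in time, $T^\CardA$ is the identity on $P$, and $P\subset\Omega$. A point of $D$ consists of two trains that are absorbed at a fixed place.

\begin{lemma}\label{l:D}
Let $u,v\in\Sigma$.
\begin{itemize}
\item[(i)] If $v_0-u_0\in C_\pi$, then $T\glue uvp=\glue{\sigma u}{\sigma v}p$. In particular, $T(D)\subset D$.
\item[(ii)] If $v_t-u_t\in C_\pi$ for all $t$, then $u,v\in\Sigma'$. In particular, all columns of points of $D$ lie in $\Sigma'$.
\item[(iii)] If $u\in\Sigma'$, then $\glue u{\sigma^ru}0\in D$.
\item[(iv)] $D\subset\Omega$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For cells other than $p$ and $p+1$ this is \eqref{eq:shift}. If one of these two cells is at rest, the other has its state in $C_\pi$ and is not excited, so the same reasoning applies.

(ii) While one path stays at $0$, the other runs through successive elements of $C_\pi$, of which there are $r-e$. By (i), every column of $\glue uvp$ is a shift of $u$ or $v$.

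(iii) Runs of zeros in $u$ are separated by $e+r$ non-zero symbols, so $(u_t,\ldots,u_{t+r})$ meets at most one of them. Hence at most $r-e-1$ of its $r$ steps are waiting steps, and $u_{t+r}-u_t\in\{e+1,\ldots,r\}$.

(iv) For a point of $D$, the pairs $(u_t,v_t)$ form a walk in the graph with vertices $(a,b)$, $b-a\in C_\pi$, and edges given by $\to$ in both coordinates. The vertices with a fixed difference $s$ lie on a cycle. For $s,s+1\in C_\pi$, the edges $(0,s)\to(0,s+1)$ and $(-s-1,0)\to(-s,0)$ join the corresponding cycles in both directions. So the graph is strongly connected and every finite walk can be closed up. By (i), periodic points are dense in $D$.
\end{proof}

\section{The non-wandering set and the topological entropy}\label{s:omega}
In our notation, the two sets introduced in \cite[\S4.3]{KRU} are
\begin{align*}
\OmConst&\coloneqq\{x\in\Omega\setminus Z:\ s_i(x^t)=s_i(x)\text{ for all }i\in\Z,\ t\ge0\},\\
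\OmVar&\coloneqq\{\glue uvp\in\Omega\setminus\OmConst:\ p\in\Z,\ u,v\in\Sigma',\ v_0-u_0\in C_\pi\}.
\end{align*}

\subsection{Results and strategy}
The following statements correspond to \cite[Theorems~4.1 and~4.2]{KRU}. On the invariance of $\OmVar$, see Remark~\ref{r:inv}.

\begin{theo}\label{t:omega}
We have $\Omega=Z\uplus\OmConst\uplus\OmVar$ with $\OmConst=P\setminus Z$ and $\OmVar=D\setminus P$. The sets $Z$, $\OmConst$ and $D$ are forward invariant, and $\OmVar\ne\emptyset$ if and only if $r>e+1$.
\end{theo}

\begin{theo}\label{t:main}
For all $e,r\ge1$ we have $h(X)=h(Z)=2\ln\rho$ and $h(\OmConst)=0$. If $r>e+1$, then, with $\eta$ as in Lemma~\ref{l:count},
\[
0<\ln\eta\le h(\OmVar)\le h(D)\le2\ln\eta<2\ln\rho.
\]
\end{theo}

Both proofs use the observation in \S\ref{s:local} on a single pair of cells. For Theorem~\ref{t:main} nothing more is needed, and the reader may pass from there directly to \S\ref{s:proof}. For Theorem~\ref{t:omega} we repeat a returning orbit segment periodically in time, which lets us trace excitations backwards without examining preimages.

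\subsection{Local analysis}\label{s:local}

\begin{lemma}\label{l:steps}
Let $i,j$ be neighbouring cells. Under $T$, the difference $s=x_j-x_i$ rises by one if $i$ waits and $j$ does not, falls by one if $j$ waits and $i$ does not, and is unchanged otherwise. It cannot rise from a value in $E$ or fall from a value in $-E$. Hence it cannot leave an arc $\{-a,\ldots,0,\ldots,b\}$ with $a,b\in E$. In particular, it can neither leave $C_0$ nor enter $C_\pi$.
\end{lemma}
\begin{proof}
The first claim is immediate from \eqref{eq:rule}. If $i$ waits, then $s=x_j\notin E$; if $j$ waits, then $-s=x_i\notin E$. To leave the arc, $s$ would have to rise from $b$ or fall from $-a$. The arcs with $a=b=1$ and $a=b=e$ are $C_0$ and $\calA\setminus C_\pi$.
\end{proof}

\begin{cor}\label{c:var}
If $x=\glue uvp\in\Omega$ and $v_0-u_0\in C_\pi$, then $x\in D$. Moreover, $\OmVar=D\setminus P$, and this set consists of those points of $D$ for which $u$ or $v$ waits at least once. It is non-empty if and only if $r>e+1$.
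\end{cor}
\begin{proof}
By Lemma~\ref{l:steps}, no orbit returns to the open set $\{y:s_p(y)\in C_\pi,\ s_p(Ty)\notin C_\pi\}$, which therefore misses $\Omega$. Since $T(\Omega)\subset\Omega$, we get $s_p(x^t)\in C_\pi$ for all $t$. By induction, Lemma~\ref{l:D}(i) gives $x^t=\glue{\sigma^tu}{\sigma^tv}p$, so $x\in D$.

Together with Lemma~\ref{l:D}(ii) and (iv), this shows $\OmVar=D\setminus\OmConst$. Let $x=\glue uvp\in D$, and note that $x\notin Z$. If neither path ever waits, then $x\in P\setminus Z\subset\OmConst$. If one of them waits at some time, the other is non-zero at that time. Then $s_p$ changes, so $x$ lies neither in $P$ nor in $\OmConst$. Such a change requires $\#C_\pi\ge2$, that is, $r>e+1$. In that case $\Sigma'$ contains paths that wait, and Lemma~\ref{l:D}(iii) provides points of $\OmVar$.
\end{proof}

\subsection{Global analysis: proof of Theorem~\ref{t:omega}}

\begin{lemma}\label{l:global}
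Every $x\in\Omega\setminus P$ has the following properties.
\begin{itemize}
\item[(a)] All step sizes lie in $C_0\cup C_\pi$.
\item[(b)] Every cell in a state $a\ne0$ has a neighbour in state $a+1$.
\item[(c)] There is no block $(a,0,\ldots,0,b)$ with $a,b\in R$ and at least one zero.
\end{itemize}
\end{lemma}
\begin{proof}
Choose a cell $i_0$ at which the condition defining $P$ fails, and any finite interval $I$ containing $i_0$ and its neighbours. Choose $y$ and $N\ge1$ such that $y$ and $T^Ny$ agree with $x$ on $I$, and put $z^t\coloneqq T^{t\bmod N}y$ for $t\in\Z$. This sequence is periodic, and on $I$ we have $z^0=x$ and $z^{t+1}=Tz^t$ for all $t\in\Z$. We prove (a)--(c) for all $z^t$ inside $I$, where (b) refers to cells with both neighbours in $I$. This suffices, as $I$ is arbitrarily large.

First, every cell of $I$ waits at some time. Indeed, if none of $i_0-1,i_0,i_0+1$ ever waited, their differences would be constant, and $i_0$ would reach state $0$ without an excited neighbour. So some cell waits. If $i\in I$ waits and its neighbour $j\in I$ never does, then $z_j^t-z_i^t$ rises infinitely often and never falls. It must then rise from $1$, contrary to Lemma~\ref{l:steps}.

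(a) Let $i,i+1\in I$, and consider $s=s_i(z^t)$ at a time when $i$ waits, so that $s\notin E$. If $s\notin C_0\cup C_\pi$, then $s=-a$ with $2\le a\le e$. In the next step $s$ rises into the arc $\{-(a-1),\ldots,1\}$, which it cannot leave and which does not contain $-a$. This contradicts periodicity. So $s\in C_0\cup C_\pi$ at one time. Since $C_0$ cannot be left and $C_\pi$ cannot be entered, periodicity gives the same at all times.

(b) If $z_i^t=a\in\{1,\ldots,e+r\}$, then at time $t-a$ cell $i$ was at rest and had an excited neighbour $j$. By (a), $z_j^{t-a}\in E\cap(C_0\cup C_\pi)=\{1\}$. Hence $z_j^t=a+1$.

(c) Suppose such blocks occur inside $I$. Among them, at all times, choose one with the fewest zeros, and then with the smallest $a$. One step earlier it reads $(a-1,w,b-1)$, where $a-1,b-1\ne0$ and all entries of $w$ are $0$ or $e+r$. By (b) each $e+r$ in $w$ is adjacent to a zero, so $w$ contains a zero. The two states next to a maximal run of zeros in $w$ are non-zero, and they are not excited, because the cells of the run wait. This gives a block of the same kind, which either has fewer zeros or has equally many and starts with $a-1$. Both contradict our choice.
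\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:omega}]
Section~\ref{s:Z} shows $Z\cup P\cup D\subset\Omega$. For the converse, let $x\in\Omega$ lie outside $P\cup\SL\cup\SR$. Then the sets
\[
J\coloneqq\{p\in\Z:x_{p+1}\not\to x_p\},\qquad J'\coloneqq\{q\in\Z:x_q\not\to x_{q+1}\}
\]
are non-empty. We claim that $q\le p$ for all $p\in J$ and $q\in J'$.

Otherwise choose such a pair with $p<q$ and $q-p$ minimal. For $p<i<q$ we have $x_i\to x_{i+1}\to x_i$, which forces $x_i=x_{i+1}=0$ since $\CardA\ge3$. If $q=p+1$, then cell $q$ has no neighbour in state $x_q+1$, so $x_q=0$ by Lemma~\ref{l:global}(b). In either case $x_{p+1}=\cdots=x_q=0$. Now $p\in J$ and $q\in J'$ mean that $x_p,x_{q+1}\notin\{0,1\}$. By (a) both states lie in $R$, contradicting (c).

By the claim, $p\coloneqq\min J$ exists and no element of $J'$ exceeds it. This says that $x=\glue uvp$ for some $u,v\in\Sigma$. By (a), either $v_0-u_0\in C_0$ and $x\in Z$, or $v_0-u_0\in C_\pi$ and $x\in D$ by Corollary~\ref{c:var}. Hence $\Omega=Z\cup P\cup D$.

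Since $Z\cap D=\emptyset$, the sets $Z$, $P\setminus Z$ and $D\setminus P=\OmVar$ partition $\Omega$. The set $\OmConst$ contains the second and misses the other two, so $\OmConst=P\setminus Z$. We have seen that $Z$, $P$ and $D$ are forward invariant, and so is $P\setminus Z$ because its points are periodic. The last assertion is part of Corollary~\ref{c:var}.
\end{proof}

\begin{remark}\label{r:inv}
In \cite[Theorem~4.1]{KRU} the set $\OmVar$ is also called invariant, which needs a small correction for $r>e+1$. If $u\in\Sigma'$ waits in its first step and never again, then $\glue u{\sigma^ru}0$ lies in $\OmVar$, but its image lies in $\OmConst$. Moving the countably many periodic points of $D\cap P$ from $\OmConst$ to $\OmVar$ gives the partition $\Omega=Z\uplus(\OmConst\setminus D)\uplus D$ into forward invariant sets. Theorem~\ref{t:main} covers both partitions.
\end{remark}

\subsection{Entropy of the dislocations: proof of Theorem~\ref{t:main}}\label{s:proof}
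The equalities $h(X)=h(Z)=2\ln\rho$ are Proposition~\ref{p:entropy}.

Let $x\in\OmConst$. If one cell waits at time $t$, then by Lemma~\ref{l:steps} all cells do, so $x^t$ is the zero configuration, which is fixed. Before the first such time, $T$ adds $1$ to every coordinate. A window is therefore determined by its first row and by this time, if it is less than $n$. Thus $\Gamma_{m,n}(\OmConst)\le\CardA^{2m+1}(n+1)$ and $h(\OmConst)=0$.

Let $r>e+1$. We have $\OmVar\subset D$ by Corollary~\ref{c:var}, and all columns of points of $D$ lie in $\Sigma'$ by Lemma~\ref{l:D}(ii). Lemmas~\ref{l:columns} and~\ref{l:count}(ii) give
\[
h(\OmVar)\le h(D)\le2\ln\eta<2\ln\rho.
\]
Since $r-e\ge2$, every initial block of an element of $\Sigma'$ extends to some $u\in\Sigma'$ that waits at least once. By Lemma~\ref{l:D} and Corollary~\ref{c:var}, the point $\glue u{\sigma^ru}0$ lies in $\OmVar$ and has $u$ as its column $0$. Hence $\Gamma_{0,n}(\OmVar)\ge\gamma_n(\Sigma')$ and $h(\OmVar)\ge\ln\eta>0$. \qed

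\section{Outlook and discussion}\label{s:outlook}
The authors of \cite{KRU} ask how far their methods depend on the specific rule. Lemma~\ref{l:columns} does not use the condition under which a resting cell fires. The bound $2\ln\rho$ thus holds for every nearest-neighbour automaton on $\calA$ in which non-zero states advance by one and $0$ passes to $0$ or $1$. By Proposition~\ref{p:entropy}, the Greenberg-Hastings rules have the largest entropy in this class. In particular, changing only the firing condition, for instance to produce pulse replication, cannot increase the entropy.

The number $\eta$ is the root $\eta_{e,r}$ of \cite{KRU}, where its scaling in $e$ and $r$ is studied as that of an upper bound. Theorem~\ref{t:main} shows that $\ln\eta$ gives the true size of $h(\OmVar)$ up to a factor of two, uniformly in $e$ and $r$.

\begin{thebibliography}{9}

\bibitem{BF95}
V.~Belitsky and P.~A. Ferrari.
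\newblock Ballistic annihilation and deterministic surface growth.
\newblock {\em J. Statist. Phys.}, 80:517--543, 1995.

\bibitem{BT}
F.~Blanchard and P.~Tisseur.
\newblock Entropy rate of higher-dimensional cellular automata.
\newblock arXiv:1206.6765, 2012.

\bibitem{DS91}
R.~Durrett and J.~E. Steif.
\newblock Some rigorous results for the Greenberg-Hastings model.
\newblock {\em J. Theoret. Probab.}, 4(4):669--690, 1991.

\bibitem{GLS}
J.~Gravner, H.~Lyu, and D.~Sivakoff.
\newblock Limiting behavior of 3-color excitable media on arbitrary graphs.
\newblock arXiv:1610.07320, 2016.

\bibitem{GHH78}
J.~M. Greenberg, B.~D. Hassard, and S.~P. Hastings.
\newblock Pattern formation and periodic structures in systems modeled by reaction-diffusion equations.
\newblock {\em Bull. Amer. Math. Soc.}, 84(6):1296--1327, 1978.

\bibitem{KRU}
M.~Kesseb\"ohmer, J.~D.~M. Rademacher, and D.~Ulbrich.
\newblock Dynamics and topological entropy of 1D Greenberg-Hastings cellular automata.
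\newblock arXiv:1903.02459, 2019.

\bibitem{Walters}
P.~Walters.
\newblock {\em An Introduction to Ergodic Theory}.
\newblock Graduate Texts in Mathematics 79, Springer, 1982.

\end{thebibliography}
\end{document}
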